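\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\An}{\mathcal{A}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Decay of Cauchy data at a boundary point]{Sharp unique continuation from the decay\\ of Cauchy data at a boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the rates at which a nontrivial solution to a second order elliptic equation, or its Cauchy data, can decay at one boundary point. The leading coefficients are Lipschitz, the lower order ones are bounded, and the boundary satisfies a Dini condition at the point. For every such equation, a monotone bound $e^{-\theta(|x|)}$ forces the solution to vanish if and only if $\int_0\theta(r)\,dr=\infty$. This extends to variable coefficients, in all dimensions, the criterion of Maz'ya and Havin for the Laplacian. A Carleman estimate for multiscale perturbations of a linear weight gives both a Jensen-type inequality and, by duality, solutions with any admissible decay. As an application we obtain a criterion for mean approximation by solutions in crescent domains.
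\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

In this paper we determine how fast the Cauchy data can decay at a point $0\in\partial\Omega$ for a nontrivial solution to
\begin{equation}\label{eq}
Lu:=\dive(A\nabla u)+b\cdot\nabla u+cu=0\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is a bounded connected open set. All functions are real valued. The coefficients are defined on $\R^N$ and satisfy
\begin{equation}\label{coeff}
A=A^T\text{ is Lipschitz},\qquad \lambda^{-1}|\xi|^2\le A\xi\cdot\xi\le\lambda|\xi|^2,\qquad b,c\in L^\infty .
\end{equation}

Under a homogeneous Dirichlet condition on a sufficiently regular boundary, a nontrivial solution vanishes to finite order at boundary points, see \cite{AE}. Without a boundary condition, infinite order vanishing is possible and one has to look for the critical rate. For bounded holomorphic functions in a half-disc, the answer is the classical convergence of the logarithmic integral, see \cite{Koosis}.

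The corresponding question for elliptic equations goes back to the 1950s. Mergelyan \cite{Mer} considered harmonic functions, while Landis and Lavrent'ev considered smooth variable coefficients, see \cite{Lav} and the survey \cite{Lan}. They proved uniqueness for Cauchy data of size $\exp(-|x|^{-a})$, for suitable exponents $a>1$; see also \cite{Rao}. The closest work to ours is that of Maz'ya and Havin \cite{MH}, who obtained the logarithmic integral criterion for the Laplace equation and related it to harmonic approximation. Another theorem of this circle, Levinson's $\log\log$ theorem, was extended to variable coefficients in \cite{LP}. To the best of our knowledge, the sharp uniqueness criterion has remained open for general operators in dimension $N\ge3$, even with smooth coefficients. We prove here both its sufficiency and its necessity, for each operator satisfying \eqref{coeff}.

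The difficulty is that the critical rate corresponds to the function $x_N/|x|^2$. This is a limiting Carleman weight in the sense of \cite{KSU,DKSU}, so it has no convexity with which to absorb variable coefficients. Moreover, the decay of the data may come from a very irregular sequence of scales. We send the point to infinity, which makes the weight linear, and add two strictly pseudoconvex corrections. The first one converts smallness near the boundary into a gain in the slope of the weight. The second one lowers the boundary values of the weight, at the price of a summable loss in the slope. The idea of distributing convexity according to a summable sequence of scales is taken from Koch and Tataru \cite{KT}.

To state the results, we write $x=(x',x_N)$ and $\An(r_1,r_2)=\{r_1<|x|<r_2\}$. Let $R>0$ and let $\omega:(0,\infty)\to[0,\infty)$ be nondecreasing, with
\begin{equation}\label{dini}
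\int_0^1\frac{\omega(r)}r\,dr<\infty .
\end{equation}
We consider the interior and exterior conditions
\begin{align}
&\{x\in B_R:\ x_N>|x|\omega(|x|)\}\subset\Omega,\label{int}\\
&\Omega\cap B_R\subset\{x_N\ge-|x|\omega(|x|)\}.\label{ext}
\end{align}
Both hold if, for some Lipschitz function $\gamma$,
\begin{equation}\label{graph}
\Omega\cap B_R=\{x\in B_R:\ x_N>\gamma(x')\},\qquad|\gamma(x')|\le|x'|\omega(|x'|).
\end{equation}
Up to a rigid motion, this covers every boundary point of a $C^{1,\alpha}$ or $C^{1,\rm Dini}$ domain. Solutions are understood in the weak sense in $H^1_{\rm loc}$.

Our first result is a Jensen-type inequality. It involves no boundary condition.

\begin{theorem}\label{t:jensen}
Assume \eqref{coeff}, \eqref{dini} and \eqref{int}. There exist $\Lambda>1$, depending only on $N$ and $\lambda$, constants $r_0,C>0$ and a ball $B\Subset\Omega$ such that every nontrivial solution $u\in L^2(\Omega)$ to \eqref{eq} satisfies
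\[
\int_0^{r_0}\log\frac{\norm u_{L^2(\Omega)}}{\norm u_{L^2(\Omega\cap\An(r/\Lambda,r))}}\,dr
\le C\left(1+\log\frac{\norm u_{L^2(\Omega)}}{\norm u_{L^2(B)}}\right)<\infty .
\]
\end{theorem}

Under \eqref{graph}, let $\Gamma=\partial\Omega\cap B_R$. A solution $u\in H^1(\Omega)$ has conormal derivative $\partial_Au\in L^2(\Gamma)$ if
\[
\int_\Omega\big(A\nabla u\cdot\nabla\eta-(b\cdot\nabla u+cu)\eta\big)\,dx=\int_\Gamma\eta\,\partial_Au\,dS
\quad\text{for all }\eta\in C_c^\infty(B_R).
\]
With $\Lambda$ as above, we measure the Cauchy data at scale $r$ by
\[
\mathcal E(r)=\int_{\Gamma\cap\An(r/(4\Lambda),4r)}\big(u^2+|\partial_Au|^2\big)\,dS .
\]

\begin{theorem}\label{t:cauchy}
Assume \eqref{coeff}, \eqref{dini} and \eqref{graph}. Let $u\in H^1(\Omega)$ solve \eqref{eq}, with $\partial_Au\in L^2(\Gamma)$. If $\int_0^\e\log\mathcal E(r)\,dr=-\infty$ for all small $\e>0$, then $u\equiv0$.
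\end{theorem}

No monotonicity is required here. For instance, it is enough that $\mathcal E(r)\le e^{-1/r}$ on intervals $(r_k,2r_k)$, for an arbitrarily sparse sequence $r_k\to0$. The converse holds for each operator, and with a solution defined in the whole domain.

\begin{theorem}\label{t:exist}
Assume \eqref{coeff}, \eqref{dini} and \eqref{ext}. Let $\theta:(0,\infty)\to[0,\infty)$ be nonincreasing, with $\int_0^1\theta\,dr<\infty$. Then there exists a solution to $Lu=0$ in a neighbourhood of $\overline\Omega\setminus\{0\}$ such that $u\not\equiv0$ in $\Omega$ and
\[
|u(x)|+|\nabla u(x)|\le e^{-\theta(|x|)}\quad\text{for all }x\in\overline\Omega\setminus\{0\}.
\]
\end{theorem}

These results combine into the following characterization.

\begin{corollary}\label{c:iff}
Assume \eqref{coeff}, \eqref{dini} and \eqref{graph}, and let $\theta:(0,\infty)\to[0,\infty)$ be nonincreasing. The following are equivalent:
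\begin{itemize}
\item[(i)] $\int_0^1\theta(r)\,dr=\infty$;
\item[(ii)] every solution $u\in H^1(\Omega)$ with $|u|+|\partial_Au|\le e^{-\theta(|x|)}$ a.e. on $\Gamma$ is trivial;
\item[(iii)] every solution with $|u|\le e^{-\theta(|x|)}$ in $\Omega$ is trivial.
\end{itemize}
\end{corollary}

For example, if $\theta(r)=r^{-1}|\log r|^{-a}$ near $0$, then uniqueness holds exactly for $a\le1$.

\begin{remark}
Condition \eqref{dini} cannot be dropped. The function
\[
u(x)=|x|^{2-N}e^{-x_N/|x|^2}\cos(x_1/|x|^2)
\]
is harmonic, being the Kelvin transform of $e^{-y_N}\cos y_1$. Suppose that $\omega(r)\ge\sqrt r$, that $\omega(r)/r$ is nonincreasing, and that \eqref{dini} fails. In $\{x_N>|x|\omega(|x|)\}\cap B_R$ we then have $|u|\le Ce^{-\theta(|x|)}$, with the non-integrable function $\theta(r)=\omega(r)/(2r)$. Also, for $N\ge3$, Lipschitz continuity of $A$ cannot be replaced by H\"older continuity, since unique continuation itself then fails \cite{Mil}.
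\end{remark}

Our last result concerns approximation. Let $\Omega\subset\Omega_1$ be bounded connected Lipschitz domains with $\overline\Omega\setminus\{0\}\subset\Omega_1$, satisfying \eqref{graph} with functions $\gamma$ and $\gamma_1$ respectively. Suppose that, for some $C_0\ge1$ and some nondecreasing $d:(0,\infty)\to(0,\infty)$,
\begin{equation}\label{thick}
C_0^{-1}d(|x'|)\le\gamma(x')-\gamma_1(x')\le C_0\,d(|x'|)\quad\text{for small }x'\ne0 .
\end{equation}
We call $D=\Omega_1\setminus\overline\Omega$ a crescent, and we set $L_0=\dive(A\nabla\,\cdot\,)$.

\begin{theorem}\label{t:crescent}
Assume \eqref{coeff}, \eqref{dini} and \eqref{thick}. The solutions to $L_0v=0$ in neighbourhoods of $\overline{\Omega_1}$ are dense in $\{v\in L^2(D):L_0v=0\text{ in }D\}$ if and only if $\int_0^1\log d(r)\,dr=-\infty$.
\end{theorem}

For harmonic functions and for complex polynomials, results of this type and the duality argument behind them are found in \cite{MH,Bre}.

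In Section \ref{s:prel} we recall some interior estimates and transfer smallness from the Cauchy data to the solution, one scale at a time. In Section \ref{s:inv} we send the boundary point to infinity. Section \ref{s:carl} contains the Carleman estimate, and Section \ref{s:weights} the two weights to which it is applied. The theorems are proved in Section \ref{s:proofs}. An elementary computation of Hessians is postponed to Appendix \ref{s:app}.

\section{Notations and preliminaries}\label{s:prel}

We denote by $H^2_c(U)$ the space of $H^2$ functions with compact support in $U$. The constants in the next two propositions depend on the operator only through the bounds in \eqref{coeff}. For the first one see \cite[Section 17.2]{Hor} and \cite[Chapters 8--9]{GT}.

\begin{proposition}\label{p:reg}
Let $0<r\le1$ and $u,\psi\in L^2(B_{2r})$, for a ball $B_{2r}$ with arbitrary centre. If $\int uL_0\eta=\int\psi\eta$ for all $\eta\in H^2_c(B_{2r})$, then $u\in H^2_{\rm loc}(B_{2r})$ and
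\[
r\norm{\nabla u}_{L^2(B_r)}+r^2\norm{D^2u}_{L^2(B_r)}\le C\big(\norm u_{L^2(B_{2r})}+r^2\norm\psi_{L^2(B_{2r})}\big).
\]
If $Lu=0$ in $B_{2r}$, then $u\in C^1\cap H^2_{\rm loc}$ and
$\sup_{B_r}(|u|+r|\nabla u|)\le Cr^{-N/2}\norm u_{L^2(B_{2r})}$.
\end{proposition}

The second one is the usual consequence of the three balls inequality, see \cite{GL,ARRV,Ves}.

\begin{proposition}\label{p:prop}
Let $U$ be a bounded connected open set, let $U'\Subset U$, and let $B\Subset U$ be a ball. There exist $C>0$ and $\alpha\in(0,1)$ such that, if $Lu=0$ in $U$, then
\[
\norm u_{L^2(U')}\le C\norm u_{L^2(B)}^\alpha\norm u_{L^2(U)}^{1-\alpha}.
\]
In particular, a solution in a connected open set which vanishes in a ball is trivial.
\end{proposition}

In the following lemma we extend the solution across the boundary with a small error, as in \cite{ARRV}.

\begin{lemma}\label{l:local}
Assume \eqref{graph}. There exist $r_1,C,\alpha>0$ such that, if $u$ solves \eqref{eq}, $\norm u_{H^1(\Omega)}\le1$ and $\partial_Au\in L^2(\Gamma)$, then
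\[
\norm u_{L^2(\Omega\cap\An(r/\Lambda,r))}\le C\,\mathcal E(r)^\alpha\quad\text{for all }r\in(0,r_1).
\]
\end{lemma}

\begin{proof}
We replace $u$ by $r^{N/2}u(r\,\cdot)$, and rescale $\Omega$, $\gamma$ and $L$ accordingly. The $L^2$ norm is unchanged. The $H^1$ norm, the $L^2$ norms of the Cauchy data and the Lipschitz constants do not increase, and the lower order coefficients become $O(r)$. Let $U_k=\An(1/(k\Lambda),k)$. It is enough to prove that $\norm u_{L^2(\Omega\cap U_1)}\le C\e^{\alpha}$, for some $\alpha>0$, whenever $\e>0$ is small and the Cauchy data have norm at most $\e$ in $L^2(\Gamma\cap U_4)$.

We first gain integrability. Flatten $\Gamma$ by the map $(x',x_N)\mapsto(x',x_N-\gamma(x'))$ and reflect $u$ evenly. The resulting function solves a uniformly elliptic equation in divergence form with measurable coefficients. Its right hand side is the sum of an $L^2$ function and an $L^2$ density on the hyperplane. By the Sobolev and trace inequalities, it is locally bounded in $W^{-1,\bar p}$ for $2<\bar p\le 2N/(N-1)$. Meyers' theorem \cite{Mey} then gives $\norm{\nabla u}_{L^{\bar p}(\Omega\cap U_3)}\le C$ for some $\bar p>2$.

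Let $a=\frac12-\frac1{\bar p}$ and $Z_\e=\{0<x_N-\gamma(x')<\e\}$. H\"older's inequality and integration along vertical segments yield
\[
\norm{\nabla u}_{L^2(Z_\e\cap U_3)}\le C\e^a,\qquad
\norm u_{L^2(Z_\e\cap U_2)}\le C(\e^{3/2}+\e^{1+a}).
\]
Hence $z=\big(1-(x_N-\gamma(x'))/\e\big)^+u$ satisfies $\norm z_{H^1(\Omega\cap U_2)}\le C\e^a$. The function $v=u-z$, extended by zero outside $\Omega$, belongs to $H^1(U_2)$. By the definition of $\partial_Au$, it satisfies $\norm{Lv}_{H^{-1}(U_2)}\le C\e^a$.

For small $r$, the operator $-L$ is uniformly coercive on $H^1_0(U_2)$. Thus there is $v_0\in H^1_0(U_2)$ with $Lv_0=Lv$ and $\norm{v_0}_{H^1}\le C\e^a$. Now $v-v_0$ is a solution in $U_2$, it is bounded in $L^2(U_2)$, and it equals $-v_0$ on a fixed ball lying below the graph of $\gamma$. Proposition \ref{p:prop} bounds its norm in $L^2(U_1)$ by a positive power of $\e$. Since $u=(v-v_0)+v_0+z$ in $\Omega\cap U_1$, the lemma follows.
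\end{proof}

\section{Sending the boundary point to infinity}\label{s:inv}

In proving Theorems \ref{t:jensen} and \ref{t:exist} we may assume that $A(0)=\mathrm{Id}$. Indeed, we can change variables by $QA(0)^{-1/2}$, where the orthogonal matrix $Q$ is chosen so that the half-space $\{x_N>0\}$ is preserved. This distorts lengths by a factor at most $\sqrt\lambda$. Conditions \eqref{int} and \eqref{ext} persist, with $\lambda\omega(\sqrt\lambda\,r)$ in place of $\omega(r)$. In the conclusions it suffices to replace $\Lambda$ by $\lambda\Lambda$ and $\theta(r)$ by $\theta(r/\sqrt\lambda)$.

We now set
\[
y=\frac{x}{|x|^2},\qquad\rho=|y|,\qquad t=\log\rho,\qquad s=\frac{y_N}\rho=\frac{x_N}{|x|}.
\]

\begin{proposition}\label{p:inv}
If $w(y)=u(x)$, then $Lu(x)=\rho^4\mathcal Pw(y)$, where
\[
\mathcal Pw=\dive(G\nabla w)+\tilde b\cdot\nabla w+\tilde c\,w .
\]
Here $G$ is symmetric and uniformly elliptic and, for some $K>0$ and all $\rho\ge1$,
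\begin{equation}\label{G}
|G-\mathrm{Id}|\le K\rho^{-1},\quad|\nabla G|\le K\rho^{-2},\quad|\tilde b|\le K\rho^{-1},\quad|\tilde c|\le K\rho^{-4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $J=\mathrm{Id}-2\rho^{-2}y\otimes y$, so that $J^2=\mathrm{Id}$, $\nabla_xu=\rho^2J\nabla_yw$ and $dx=\rho^{-2N}dy$. Changing variables in the weak formulation, we find
\[
G=JA(x)J,\qquad\tilde b=\rho^{-2}\big((4-2N)Gy+Jb(x)\big),\qquad\tilde c=\rho^{-4}c(x).
\]
The bounds follow from $G-\mathrm{Id}=J(A(x)-A(0))J$.
\end{proof}

\section{The Carleman estimate}\label{s:carl}

Let $\delta\in(0,\frac1{100}]$. We say that smooth functions $m$, $f\ge0$ and $g>0$ form an \emph{admissible triple} on $[t_0,\infty)$, $t_0\ge0$, if, letting $p=f+g$,
\begin{gather}
m'=3g-f,\qquad|f^{(i)}|+|g^{(i)}|\le\delta p\quad\text{for }i=1,2,3,\label{W1}\\
|m|\ge e^{-t/4},\qquad e^{-t/4}|m|\le p\le\delta|m|.\label{W2}
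\end{gather}
To such a triple we associate the functions
\begin{equation}\label{phi}
\varphi(y)=\rho\Big(s\,m(t)+3f(t)-\tfrac12g(t)+s^2g(t)\Big),\qquad h(y)=\frac{p(t)}\rho,
\end{equation}
and the set $\Sigma=\{t>t_0,\ s>-\frac1{30}\}$. From \eqref{W2} we have
\begin{equation}\label{sizes}
\rho|m|\ge\rho^{3/4},\qquad h\ge\rho^{-5/4}|m|\ge\rho^{-3/2},\qquad h\le\rho^{-3/4}m^2,\qquad hm^2\ge\rho^{-2}.
\end{equation}
In this section, $C$ and the constants in $O(\cdot)$ depend only on $N$.

\begin{lemma}\label{l:convex}
For $t>t_0$ we have $\nabla\varphi=m(e_N+O(\delta))$, $|D^2\varphi|\le Ch$ and $|D^3\varphi|+|\nabla h|\le Ch/\rho$. If $\delta$ is small enough, depending only on $N$, then
\begin{equation}\label{convex}
\partial_{NN}\varphi+\partial_{\xi\xi}\varphi\ge\frac h3\quad\text{in }\Sigma,\text{ for every unit vector }\xi\perp e_N .
\end{equation}
\end{lemma}

\begin{proof}
We write $\varphi=y_Nm+\rho(3f-\frac12g)+y_N^2\rho^{-1}g$. The upper bounds follow from \eqref{W1}--\eqref{W2}, since $m$ itself does not appear in the derivatives of order two or more. Moreover
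\[
D^2\varphi=(3g-f)D^2(y_N\log\rho)+\big(3f-\tfrac12g\big)D^2\rho+g\,D^2(y_N^2/\rho)+O(\delta h).
\]
By Lemma \ref{l:app}, the left hand side of \eqref{convex} is at least $(f+\frac12g)/\rho-C\delta h$.
\end{proof}

\begin{proposition}\label{p:carl}
There exist $\delta,C>0$, depending only on $N$, and $t_*$, depending only on $N$ and $K$, such that for every admissible triple on $[t_0,\infty)$ with $t_0\ge t_*$,
\begin{equation}\label{carl}
\int\rho^{-2}w^2e^{2\varphi}\,dy\le C\int|\mathcal Pw|^2e^{2\varphi}\,dy\quad\text{for all }w\in H^2_c(\Sigma).
\end{equation}
\end{proposition}

\begin{proof}
We denote by $o(1)$ any function bounded by $C(N,K)\rho^{-1/2}$. Such a function is uniformly small in $\Sigma$ when $t_*$ is large. Let
\[
v=e^\varphi w,\quad Y=G\nabla\varphi,\quad W=Y\cdot\nabla\varphi,\quad\ell=\partial_{NN}\varphi-\frac h6,\quad F=\Delta\varphi+2\ell,
\]
and
\[
Sv=\dive(G\nabla v)+Wv,\qquad Mv=-2Y\cdot\nabla v-Fv .
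\]
By \eqref{G}, \eqref{sizes} and Lemma \ref{l:convex},
\begin{equation}\label{errors}
\begin{gathered}
DY=D^2\varphi+o(1)h,\qquad Y\cdot\nabla G=o(1)h,\qquad|F|\le Ch,\qquad\nabla F=o(1)h|m|,\\
W=|\nabla\varphi|^2+o(1)m^2,\qquad Y\cdot\nabla W=2D^2\varphi\nabla\varphi\cdot\nabla\varphi+o(1)hm^2 .
\end{gathered}
\end{equation}
We have $e^\varphi\mathcal Pw=Sv+Mv+\mathcal R$, where
\[
\mathcal R=(F-\dive Y)v+\tilde b\cdot(\nabla v-v\nabla\varphi)+\tilde c\,v .
\]
Setting $Q=h(|\nabla v|^2+m^2v^2)$, we deduce from \eqref{G} and \eqref{sizes} that $\mathcal R^2\le o(1)Q$.

Since $G$, $Y$, $W$ and $F$ are locally Lipschitz, we can integrate by parts and obtain
\begin{multline*}
\int Sv\,Mv=\int\Big[2G^{ij}\partial_iv\,\partial_jY^k\,\partial_kv-(Y\cdot\nabla G)\nabla v\cdot\nabla v+v\,G\nabla v\cdot\nabla F\\
+(F-\dive Y)(G\nabla v\cdot\nabla v-Wv^2)+(Y\cdot\nabla W)v^2\Big].
\end{multline*}
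In view of \eqref{errors}, the integrand equals
\[
2\big(D^2\varphi\nabla v\cdot\nabla v+\ell|\nabla v|^2\big)+2\big(D^2\varphi\nabla\varphi\cdot\nabla\varphi-\ell|\nabla\varphi|^2\big)v^2+o(1)Q .
\]
As $\nabla\varphi=m(e_N+O(\delta))$, for small $\delta$ we have
\[
D^2\varphi\nabla\varphi\cdot\nabla\varphi-\ell|\nabla\varphi|^2=hm^2\big(\tfrac16+O(\delta)\big)\ge\tfrac18hm^2 .
\]
By \eqref{convex}, the form $D^2\varphi+\ell\,\mathrm{Id}$ is bounded below by $h/6$ on $e_N^\perp$. Young's inequality therefore gives
\[
D^2\varphi\nabla v\cdot\nabla v+\ell|\nabla v|^2\ge\tfrac18h|\nabla v|^2-Ch|\partial_Nv|^2 .
\]
To control the last term we use $2Y\cdot\nabla v=-Mv-Fv$ and $Y=m(e_N+O(\delta)+o(1))$. Since $h/m^2=o(1)$, these imply
\[
h|\partial_Nv|^2\le o(1)|Mv|^2+(C\delta^2+o(1))Q .
\]
Choosing first $\delta$ small and then $t_*$ large, we conclude that
\[
\int|Sv+Mv|^2\ge\int|Mv|^2+2\int Sv\,Mv\ge\frac14\int Q .
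\]
After absorbing $\mathcal R$, estimate \eqref{carl} follows from $hm^2\ge\rho^{-2}$.
\end{proof}

From now on $\delta$ is fixed as in Proposition \ref{p:carl}.

\section{The choice of the weights}\label{s:weights}

Let $T\ge9$ be a constant to be chosen, and let $q=e^T$. We denote by $I_j$ the interval $[jT,(j+1)T]$ and by $I_j'$ its closed middle third. We set
\[
\omega_j=\omega(2q^{-j})+q^{-j/4},\qquad k(\tau)=\frac1{\cosh\tau}.
\]
By \eqref{dini}, $\sum_{j\ge1}\omega_j<\infty$. We shall use that $k(\tau)\le2e^{-|\tau|}$, that $k\ge0.64$ on $[0,1]$, and that $|k^{(i)}|\le Ck$ for $i\le3$.

The first weight is built from a finite sequence of numbers $\e_j\ge0$, $j_0\le j\le j_1$, which measure the smallness available at each scale. By \eqref{W2}, the gain at one scale cannot be large compared with the slope accumulated at the outer scales. The next lemma selects an outermost scale for which this restriction is met.

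\begin{lemma}\label{l:select}
There exists $J\in\{j_0,\dots,j_1\}$ such that the numbers
\[
\mu_j=\e_J+\frac14\sum_{j\le i<J}\e_i,\qquad j\ge j_0,
\]
where an empty sum is zero, satisfy
\[
\e_j\le\mu_j\ \text{ for }j\le J,\qquad\frac34\mu_j\le\mu_{j+1}\le\mu_j,\qquad\mu_{j_0}\ge\frac14\sum_{j=j_0}^{j_1}\e_j .
\]
\end{lemma}

\begin{proof}
Let $J$ maximize $X(j)=\e_j+\frac14\sum_{j_0\le i<j}\e_i$. For $j\le J$, the inequality $X(j)\le X(J)$ reads $\e_j\le\mu_j$. This implies the second claim, because $\mu_{j+1}=\mu_j-\frac14\e_j$ for $j<J$. Finally, $\mu_{j_0}=X(J)\ge X(j_1)$.
\end{proof}

\begin{proposition}\label{p:w1}
There exist $T$, depending only on $N$, and $j_*$, depending only on $N$ and $\omega$, with the following property. If $j_0\ge j_*$ and $\mu_{j_0}\ge2$, then there is an admissible triple on $[j_0T,\infty)$ such that
\begin{itemize}
\item[(a)] $\frac12\mu_j\le m\le\mu_j$ on $I_j$, for all $j\ge j_0$;
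\item[(b)] $g\ge64\big(\omega(2e^{-t})+e^{-t/4}\big)m$ and $|g'|+|g''|\le g$;
\item[(c)] $f\le\e_j$ on $I_j'$ for $j_0\le j<J$, and $f=0$ elsewhere.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\beta\in C_c^\infty(\frac13,\frac23)$ with $\beta\ge0$ and $\int\beta=1$. We define
\[
f(t)=\frac1{4T}\sum_{j_0\le i<J}\e_i\,\beta\Big(\frac tT-i\Big),\qquad
g(t)=\sum_{i\ge j_0}c_i\,k\Big(\frac tT-i\Big),
\]
where $c_i=T^{-3/2}\e_i\mathbf 1_{\{i<J\}}+100\,\omega_i\mu_i$, and
\[
m(t)=\mu_J+\int_t^\infty(f-3g)\,d\tau .
\]
Given $T$, we choose $j_*$ so that $100\sum_{i\ge j_*}\omega_i\le T^{-3/2}$. Below, $C$ does not depend on $T$.

Let $t\in I_j$. By Lemma \ref{l:select},
\[
\sum_{i\ge j}c_i\le5T^{-3/2}\mu_j,\qquad c_i\le2T^{-3/2}\big(\tfrac43\big)^{j-i}\mu_j\quad\text{for }i<j .
\]
Since $\frac43<e$, it follows that
\[
g(t)\le CT^{-3/2}\mu_j,\qquad\int_t^\infty g\,d\tau\le CT^{-1/2}\mu_j .
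\]
On the other hand, $\frac34\mu_j\le\mu_{j+1}\le\mu_J+\int_t^\infty f\,d\tau\le\mu_j$. This proves (a) for large $T$. It also gives $p\le C\mu_j/T\le\delta m$, while (c) is clear from the definition of $f$.

Next, $g\ge0.64\,c_j\ge64\,\omega_jm$ on $I_j$, and $|g^{(i)}|\le Cg/T$ for $i=1,2,3$. This gives (b), and also the lower bound on $p$ in \eqref{W2}. If $j<J$, then $|f^{(i)}|\le CT^{-2}\e_j\le CT^{-1/2}g$ on $I_j$, so \eqref{W1} holds for large $T$. Finally,
\[
m\ge\tfrac12\mu_j\ge\big(\tfrac34\big)^{j-j_0}\ge e^{-t/4}.\qedhere
\]
\end{proof}

We keep this value of $T$. The second weight has negative slope and uses only the correction $g$.

\begin{proposition}\label{p:w2}
Let $\theta$ be as in Theorem \ref{t:exist}. For all large $t_0$ there is an admissible triple on $[t_0,\infty)$ such that $|\nabla\varphi|$ is bounded and
\begin{equation}\label{neg}
\varphi(y)\le-\theta(1/\rho)-\rho^{1/2}\quad\text{if }t\ge t_0\text{ and }s\ge-\omega(2/\rho).
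\end{equation}
\end{proposition}

\begin{proof}
The numbers $c_i=100\big(\omega_i+q^{-i}\theta(q^{-i-1})\big)$, $i\ge1$, are summable because $\theta$ is monotone and integrable near $0$. Let
\[
f=0,\qquad g(t)=\sum_{i\ge1}c_i\,k\Big(\frac tT-i\Big),\qquad m(t)=-1-3\int_t^\infty g\,d\tau .
\]
Then \eqref{W1} holds, $g\to0$ and $m\to-1$ as $t\to\infty$, and
\[
g\ge64\big(\omega(2/\rho)+\rho^{-1/4}+\rho^{-1}\theta(1/\rho)\big)\quad\text{for }t\ge T .
\]
Thus, for large $t_0$, the triple is admissible and $-2\le m\le-1$. In particular $|\nabla\varphi|$ is bounded, by Lemma \ref{l:convex}. If $s\ge0$, then $sm+s^2g\le0$. If $-\omega(2/\rho)\le s<0$, then $|s|\le g/64$, so that $sm+s^2g\le g/4$. In both cases $\varphi\le-\rho g/4$, which implies \eqref{neg}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:jensen}]
Let $A(0)=\mathrm{Id}$ and $\norm u_{L^2(\Omega)}=1$. Let $\Omega^*$ be the image of $\Omega$ under the inversion, and let $w(y)=u(x)$, so that $\mathcal Pw=0$ in $\Omega^*$. We fix a large $j_0\ge j_*$ with $j_0T\ge t_*$, independently of $u$, and set $\rho_0=q^{j_0}$. For $j\ge j_0-1$ we define
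\[
\theta_j=-\log\norm u_{L^2(\Omega\cap\An(q^{-j-1},q^{-j}))},\qquad\e_j=\frac{\theta_j}{3q^{j+1}} .
\]
These numbers are nonnegative, and they are finite by Proposition \ref{p:prop}. On the shell $\mathcal S_j=\Omega^*\cap\{t\in I_j\}$ we have
\begin{equation}\label{shell}
\int_{\mathcal S_j}w^2\,dy\le q^{2N(j+1)}e^{-2\theta_j}.
\end{equation}
Let $B^*$ be the ball with centre $10\rho_0e_N$ and radius $\rho_0$. Its image $B$ under the inversion is a ball, and $B\Subset\Omega$ by \eqref{int}.

Given $j_1\ge j_0$, we apply Lemma \ref{l:select} and write $\mu=\mu_{j_0}$. We claim that
\begin{equation}\label{claim}
\mu\le C\big(1-\log\norm u_{L^2(B)}\big),
\end{equation}
where, here and below, $C$ is independent of $u$ and $j_1$. We may assume that $\mu\ge2$, and we take the weight given by Proposition \ref{p:w1}.

\smallskip\noindent\emph{Step 1: the cut-off.}
Let $\chi_0$ be smooth and nondecreasing from $0$ to $1$, with $\supp\chi_0'\subset(1,2)$. We define
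\[
\chi(y)=\chi_0\Big(\frac{16\,sm}g\Big)\,\chi_0\Big(\frac\rho{\rho_0}\Big)\Big[1-\chi_0\Big(\frac{3t}T-3J\Big)\Big].
\]
The support of $\chi$ is compact in $\Sigma$. On it, property (b) gives $s\ge4\omega(2/\rho)+4\rho^{-1/4}$. Hence, by \eqref{int} and since $j_0$ is large,
\begin{equation}\label{balls}
B_2(y)\subset\Omega^*\quad\text{for all }y\in\supp\chi .
\end{equation}
We also have $m/g\le\rho^{1/4}$, $|m'|+|m''|\le Cm$ and $|g'|+|g''|\le g$. Therefore $|\nabla\chi|+|D^2\chi|\le C$, and
\[
|\mathcal P(\chi w)|\le C(|w|+|\nabla w|)\mathbf 1_Z,\qquad Z=\supp\nabla\chi .
\]

\smallskip\noindent\emph{Step 2: the weight on $Z$.}
At every point $\varphi\le\rho(m+3p)\le\frac32\rho m$. Each point of $Z$ falls in at least one of the following cases.
\begin{itemize}
\item If $\rho_0\le\rho\le2\rho_0$, then $\varphi\le3\rho_0\mu$.
\item If $1\le16sm/g\le2$, then $sm\le g/8$ and $s^2\le1/8$. Hence
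\[
\varphi\le3\rho f-\rho g/4\le3\rho f-\rho^{1/2}.
\]
\item If $t\in I_J'$, then $m\le\e_J$ and $\rho m\ge\rho^{1/2}$. Hence $\varphi\le3\rho\e_J-\rho^{1/2}$.
\end{itemize}
In the last two cases, property (c) and the definition of $\e_j$ show that
\[
\varphi\le\theta_j-q^{j/2}\ \text{ if }t\in I_j',\qquad\varphi\le-q^{j/2}\ \text{ if }t\in I_j\setminus I_j' .
\]
We estimate $\nabla w$ on unit balls by means of \eqref{balls} and Proposition \ref{p:reg}, applied to $\mathcal P$. For $y\in Z$, the ball $B_2(y)$ lies in $\mathcal S_j$ if $t\in I_j'$, and in $\mathcal S_{j-1}\cup\mathcal S_j\cup\mathcal S_{j+1}$ if $t\in I_j$. Thus \eqref{shell} yields
\begin{equation}\label{rhs}
\int|\mathcal P(\chi w)|^2e^{2\varphi}\,dy\le Ce^{6\rho_0\mu}+C\sum_{j\ge j_0}q^{2N(j+2)}e^{-2q^{j/2}}\le Ce^{6\rho_0\mu}.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
On $B^*$ we have $9\rho_0\le y_N\le\rho\le11\rho_0<e^{T/3}\rho_0$. Consequently $\chi=1$ there, and
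\[
\varphi\ge y_Nm-\tfrac12\rho g\ge8\rho_0m\ge4\rho_0\mu .
\]
Applying \eqref{carl} to $\chi w$ and using \eqref{rhs}, we obtain
\[
\norm u_{L^2(B)}\le\norm w_{L^2(B^*)}\le Ce^{-\rho_0\mu},
\]
which proves \eqref{claim}. By Lemma \ref{l:select}, letting $j_1\to\infty$,
\[
\sum_{j\ge j_0}q^{-j}\theta_j\le C\big(1-\log\norm u_{L^2(B)}\big).
\]
The right hand side is finite by Proposition \ref{p:prop}. For $q^{-j}<r\le q^{1-j}$, the annulus $\An(r/q^2,r)$ contains $\An(q^{-j-1},q^{-j})$. The theorem follows, with $\Lambda=q^2$ in the normalized variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cauchy}]
If $u\not\equiv0$, we may assume that $\norm u_{H^1(\Omega)}=1$. By Lemma \ref{l:local},
\[
\int_0^\e\log\norm u_{L^2(\Omega\cap\An(r/\Lambda,r))}\,dr=-\infty
\]
for small $\e$. This contradicts Theorem \ref{t:jensen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
We use the duality between weighted estimates and solvability, as in \cite{Hor65}. Let $A(0)=\mathrm{Id}$ and $\overline\Omega\subset B_{R_1}$. Let $r_2>0$ be so small that $2r_2<\min\{R,R_1\}$ and $\omega(4r_2)<\frac1{100}$. We set
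\begin{align*}
U&=B_{3R_1}\setminus\{|x|\le r_2,\ x_N\le-\tfrac1{30}|x|\},\\
U'&=B_{R_1}\setminus\{|x|\le2r_2,\ x_N\le-\tfrac1{40}|x|\}.
\end{align*}
The set $U$ is connected and $\overline{U'}\setminus\{0\}\subset U$. By \eqref{ext}, $\overline\Omega\setminus\{0\}\subset U'$.

Let $\varphi$ be the weight of Proposition \ref{p:w2}, with $t_0\ge t_*$, and let $r_3<\min\{r_2,e^{-t_0}\}$. Let $\Theta$ be a positive continuous function on $\R^N\setminus\{0\}$ such that
\[
\Theta(x)=|x|^{-N}e^{\varphi(x/|x|^2)}\quad\text{for }0<|x|\le r_3 .
\]
Since $|\nabla\varphi|$ is bounded, $\Theta$ varies by at most a fixed factor on each ball $B_{2|x|^2}(x)$ with $|x|$ small.

\smallskip\noindent\emph{Step 1: a global estimate.}
We claim that
\begin{equation}\label{global}
\norm{|x|\Theta\eta}_{L^2}\le C\norm{|x|^4\Theta L_0\eta}_{L^2}\quad\text{for all }\eta\in H^2_c(U).
\end{equation}
For $\eta$ supported in $B_{r_3}$, this is \eqref{carl} for the operator $L_0$, written in the variable $x$. Suppose that \eqref{global} fails. Then there are $\eta_n\in H^2_c(U)$ for which the left hand side equals $1$ and the norm on the right tends to $0$. By Proposition \ref{p:reg}, a subsequence converges in $H^1_{\rm loc}(\R^N\setminus\{0\})$ to a solution of $L_0\eta=0$. The limit vanishes outside $B_{3R_1}$, so it is zero by Proposition \ref{p:prop}.

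Take $\zeta\in C_c^\infty(B_{r_3})$ equal to $1$ near the origin. Applying the local estimate to $\zeta\eta_n$, we get $\norm{|x|\Theta\zeta\eta_n}_{L^2}\to0$. Since also $\norm{|x|\Theta(1-\zeta)\eta_n}_{L^2}\to0$, we reach a contradiction.

\smallskip\noindent\emph{Step 2: solvability.}
Let $\mathcal Y$ be the Hilbert space with norm $\norm\psi_{\mathcal Y}=\norm{\psi/(|x|\Theta)}_{L^2(U)}$. By \eqref{global}, the Riesz representation theorem and Proposition \ref{p:reg}, there is a linear map $\mathcal T:\mathcal Y\to H^2_{\rm loc}(U)$ such that
\[
L_0\mathcal T\psi=\psi,\qquad\norm{\frac{\mathcal T\psi}{|x|^4\Theta}}_{L^2(U)}\le C\norm\psi_{\mathcal Y}.
\]
Using Proposition \ref{p:reg} on balls of radius $|x|^2$ near the origin, and on balls of fixed radius elsewhere, we also obtain
\[
\norm{\frac{\nabla\mathcal T\psi}{|x|^2\Theta}}_{L^2(U')}\le C\norm\psi_{\mathcal Y}.
\]
Hence the operator $\mathcal K\psi=\mathbf 1_{U'}(b\cdot\nabla\mathcal T\psi+c\,\mathcal T\psi)$ satisfies $\norm{\mathbf 1_{B_\e}\mathcal K\psi}_{\mathcal Y}\le C\e\norm\psi_{\mathcal Y}$. For each $\e>0$, the operator $\mathbf 1_{U\setminus B_\e}\mathcal K$ is compact by Rellich's theorem. Thus $\mathcal K$ is compact on $\mathcal Y$, and the range of $\mathrm{Id}+\mathcal K$ has finite codimension $l$.

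\smallskip\noindent\emph{Step 3: the solution.}
Choose smooth functions $\psi_0,\dots,\psi_l$ with integral $1$, supported in disjoint closed balls contained in $\An(2R_1,3R_1)$. Some nontrivial combination $\sum a_i\psi_i$ equals $(\mathrm{Id}+\mathcal K)\psi$ with $\psi\in\mathcal Y$. Then $u=\mathcal T\psi$ solves
\[
L_0u+\mathbf 1_{U'}(b\cdot\nabla u+cu)=\sum a_i\psi_i\quad\text{in }U,
\]
and in particular $Lu=0$ in $U'$. If $u$ vanished in $\Omega$, then by Proposition \ref{p:prop} it would vanish in $U$ outside the chosen balls. Integrating the equation over a neighbourhood of the $i$-th ball would give $a_i=0$ for every $i$. Hence $u\not\equiv0$ in $\Omega$.

Finally, let $x\in\overline\Omega\setminus\{0\}$ be close to the origin. Then $B_{2|x|^2}(x)\subset U'$ and $s\ge-\omega(2|x|)$. Proposition \ref{p:reg} and \eqref{neg} give
\[
|u(x)|+|\nabla u(x)|\le C|x|^{2-N}\Theta(x)\le C|x|^{2-2N}e^{-|x|^{-1/2}}e^{-\theta(|x|)}\le Ce^{-\theta(|x|)} .
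\]
On the rest of $\overline\Omega$, the functions $u$, $\nabla u$ and $\theta(|x|)$ are bounded. It remains to divide $u$ by a constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iff}]
The bound in (ii) gives $\mathcal E(r)\le Ce^{-2\theta(4r)}$, and the bound in (iii) gives $\norm u_{L^2(\Omega\cap B_r)}\le Ce^{-\theta(r)}$. Hence (i) implies both (ii) and (iii), by Theorems \ref{t:cauchy} and \ref{t:jensen}. If (i) fails, a small multiple of the solution in Theorem \ref{t:exist} violates both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crescent}]
Fix a ball $B$ containing $\overline{\Omega_1}$, and let $L_0^{-1}$ be the inverse of $L_0$ in $B$ with Dirichlet conditions.

Assume first that the integral diverges. Let $\psi\in L^2(D)$, extended by zero, be orthogonal to all solutions in neighbourhoods of $\overline{\Omega_1}$, and let $w=L_0^{-1}\psi\in H^2_{\rm loc}(B)$. For $\eta\in C_c^\infty(B\setminus\overline{\Omega_1})$ we have $\int w\eta=\int\psi L_0^{-1}\eta=0$. Thus $w=0$ outside $\Omega_1$. Integrating $\partial_Nw$ and $\partial_N\nabla w$ along the vertical segments between the two graphs, we find
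\[
\int_{\Gamma\cap B_r}(w^2+|\nabla w|^2)\,dS\le Cd(r)\norm w^2_{H^2}
\]
for small $r$. Since $L_0w=0$ in $\Omega$, Theorem \ref{t:cauchy} gives $w=0$ in $\Omega$. So $w\in H^2(\R^N)$ vanishes a.e. outside $D$.

The vertical segments have length at most $C|x'|$. Poincar\'e's inequality along them yields
\[
\e^{-2}\norm w_{L^2(B_\e)}+\e^{-1}\norm{\nabla w}_{L^2(B_\e)}\le C\norm{D^2w}_{L^2(B_{C\e})}\to0\quad\text{as }\e\to0 .
\]
Hence $w$ can be cut off near the origin with a small error in $H^2$. Away from the origin $\partial D$ is locally a Lipschitz graph, so $w$ is the limit in $H^2$ of functions $w_n\in C_c^\infty(D)$. For every solution $v\in L^2(D)$ we then have $\int\psi v=\lim\int vL_0w_n=0$. This proves the density.

Assume now that the integral converges. By \eqref{thick} and the Lipschitz continuity of the graphs, there is $\kappa>0$ such that
\[
\dist(x,\Omega)+\dist(x,\R^N\setminus\Omega_1)\ge\kappa\,d(\kappa|x|)\quad\text{in }D .
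\]
Using regularized distances \cite[Chapter VI]{Stein}, we obtain $\chi\in C^\infty(\R^N\setminus\{0\})$ which equals $1$ in $\Omega$ and $0$ outside $\Omega_1$, with $|D^i\chi|\le Cd(\kappa|x|)^{-i}$ for $i=0,1,2$. Let $u$ be given by Theorem \ref{t:exist} for the operator $L_0$ in $\Omega_1$, with $\theta(r)=2\log^+(1/d(\kappa r))$. Then $w=\chi u$, $\nabla w$ and $\psi=L_0w$ are bounded in $\R^N\setminus\{0\}$. In particular the equation $L_0w=\psi$ holds across the origin, and $\psi$ vanishes a.e. outside $D$.

It follows that $\int\psi v=-\int A\nabla w\cdot\nabla v=0$ for every solution $v$ in a neighbourhood of $\overline{\Omega_1}$. On the other hand, $u\not\equiv0$ in $\Omega$ by Proposition \ref{p:prop}, so there is $\eta\in C_c^\infty(\Omega)$ with $\int u\eta\ne0$. The function $v=L_0^{-1}\eta$ is a solution in $D$ and satisfies $\int\psi v=\int u\eta\ne0$. Hence it cannot be approximated.
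\end{proof}

\appendix
\section{The Hessians of the two corrections}\label{s:app}

\begin{lemma}\label{l:app}
Let $\xi\perp e_N$ be a unit vector and let $\mathcal M=\rho(\partial_{NN}+\partial_{\xi\xi})$. If $s=y_N/\rho\ge-\frac1{30}$, then
\[
\mathcal M\big(3\rho-y_N\log\rho\big)\ge1,\qquad
\mathcal M\Big(3y_N\log\rho-\frac\rho2+\frac{y_N^2}\rho\Big)\ge\frac12 .
\]
\end{lemma}

\begin{proof}
Let $\sigma=(y\cdot\xi)^2/\rho^2\in[0,1-s^2]$ and $X=2-s^2-\sigma\in[1,2]$. Direct differentiation gives
\begin{align*}
\mathcal M\rho&=(1-s^2)+(1-\sigma)=X,\\
\mathcal M(y_N\log\rho)&=(3s-2s^3)+s(1-2\sigma)=2sX,\\
\mathcal M(y_N^2/\rho)&=(2-5s^2+3s^4)+s^2(3\sigma-1)\ge2-6s^2 .
\end{align*}
The first expression in the statement equals $(3-2s)X\ge1$. The second one is at least $(6s-\frac12)X+2-6s^2$. For $s\ge\frac1{12}$ this is at least $\frac32+6s(1-s)$. For $-\frac1{30}\le s<\frac1{12}$ it is at least $1+12s-6s^2>\frac12$.
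\end{proof}

\end{document}
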